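# Tight bounds for the online house numbering problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the *online house numbering problem*, $n$ items are inserted one at a time at arbitrary places in a list. They must always carry labels from $\{1,\dots,m\}$ that increase along the list, so old items may have to be relabeled. The cost is the largest number of times that any single item is labeled. This is the min-max counterpart of online labeling, where the cost is the total number of labelings.

We determine the deterministic cost, up to a constant factor, for every $m$ between $n$ and $2^n$. For $m=n^C$ with $C>1$ it is $\Theta(\log n)$, which closes the gap between $\Omega(\log n)$ and $O(\log^2 n)$ left by Devanny, Fineman, Goodrich and Kopelowitz. For $m=Cn$ it is $\Theta(\log^3 n/(\log\log n)^2)$, although an average of $O(\log^2 n)$ labelings per item is achievable. For $m=n$ it is $\Theta(\log^3 n)$. The lower bound runs the nested-segment adversary of Bulánek, Koucký and Saks on weights that grow with each relabeling.

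## 1 Introduction

### The house numbering problem

Houses are built one after another at arbitrary places along a road. Each needs a number from $\{1,\dots,m\}$, and the numbers must increase along the road, so a new house may force others to be renumbered. How often does the unluckiest owner have to change address? Devanny, Fineman, Goodrich and Kopelowitz [DFGK17] called this the *online house numbering problem*. Equivalently, we keep $n$ items sorted in an array of $m$ cells and want no item to be moved many times.

Minimizing the total number of moves instead is the classical *online labeling problem* [IKR81]. The usual algorithms for it promise little to an individual item, since an item close to a stream of insertions is moved again and again. The maximum is the relevant measure when each relabeling is paid for by the item concerned, for example by its owner or by a memory cell of limited endurance that stores its label.

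### Our results

We find the optimal deterministic cost for all $n\le m\le 2^n$. The table shows the three most studied cases, with $C>1$ a constant.

| Labels $m$ | Average per item (known) | Maximum per item (this paper) |
|---|---|---|
| $n$ | $\Theta(\log^3 n)$ | $\Theta(\log^3 n)$ |
| $Cn$ | $\Theta(\log^2 n)$ | $\Theta(\log^3 n/(\log\log n)^2)$ |
| $n^C$ | $\Theta(\log n)$ | $\Theta(\log n)$ |

The last row says that labels of $(1+\varepsilon)\log_2 n$ bits suffice to relabel every item only $O(\log n)$ times. Randomization cannot improve this, because the expected average is already $\Omega(\log n)$ [BKS13]. The middle row says that with linearly many labels, some item must pay almost a logarithmic factor more than the optimal average.

Our new lower bound is for deterministic algorithms. The randomized cost for $m=n^{1+o(1)}$ remains open.

### Previous bounds

The closest earlier work is [DFGK17], which gives several trade-offs between label length and relabelings per item. With labels of $O(\log n)$ bits it achieves $O(\log^2 n)$ relabelings, leaving open whether both quantities can be $O(\log n)$. To our knowledge this has not been improved, and the only lower bounds available were those for the average.

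The average is well understood. For $m=Cn$, Itai, Konheim and Rodeh [IKR81] achieve $O(\log^2 n)$, and for $m=n$ the bound is $O(\log^3 n)$ [Zha93, BS07]. Bulánek, Koucký and Saks [BKS12] showed that both are optimal for deterministic algorithms. Lower bounds for polynomial and larger label sets appear in [DSZ05, BBC+19]. Randomized algorithms beat $\log^2 n$ for $m=Cn$ [BCF+22, BCF+24].

### Proof technique

The adversary of [BKS12], which builds on [DSZ05, Zha93], inserts into the innermost of a chain of nested segments. Each segment has a buffer on both sides, and bringing in space from outside requires moving a whole buffer. Their key idea is to choose segments by maximizing a potential that trades density against size. A maximizer is almost uniform, so buffers can be cut from it with only a tiny loss of density.

We keep this way of choosing segments, and also their way of charging a buffer for its first move. What we change is the meaning of density. Parts of the list carry weights, and each relabeling multiplies the adjacent weights by $1+\eta$. Density is weight per unused label. Work done by the algorithm therefore raises the density, which lets the adversary extract further weight at a higher rate.

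Informally, suppose that the adversary works in half of a segment, and the algorithm brings in space after the weight there has grown by a fraction $x$. Compounding has then earned the adversary an extra fraction of order $x^2$, and the buffer earns it an extra fraction of order $\eta$. Relative to $x$, the bonus is of order $x+\eta/x\ge\sqrt\eta$. The potential keeps the loss of density below this bonus. Over $\Omega(\log n)$ nested scales, the rate of growth is multiplied by $\exp(\Omega(\sqrt\eta\log n))$.

On the other hand, if no item is relabeled more than about $(\log n)/\eta$ times, the total weight stays polynomial. For $m=Cn$ these two facts force $\sqrt\eta\log n=O(\log\log n)$, which gives the lower bound.

Our algorithms use the same kind of weights. Exponential weights are a standard tool for min-max objectives [AAF+97], and protecting frequently relabeled items is also the theme of [DFGK17]. For small $m$ we combine the weights with depth-dependent thresholds as in [IKR81], and with phases governed by the remaining space as in [Zha93, BS07]. For large $m$ we combine them with weight-balanced B-trees [AV03], which have been used for labeling before (see [Kop12]). In both cases, weight created by rebuilding a subtree can unbalance only the levels above it. This limits the feedback between weights and rebuilds.

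## 2 The model and main results

### 2.1 The game

The game has parameters $n\le m$ and lasts $n$ steps. In step $i$ the adversary presents a new *item*, a rational number different from the earlier ones. The algorithm then chooses a strictly increasing map from the $i$ items to $\{1,\dots,m\}$. An item is *labeled* in step $i$ if it is new or its label changes.

The cost of a play is the maximum, over all items, of the number of steps in which the item is labeled. Let $\psi(n,m)$ be the least cost that a deterministic algorithm can guarantee. It is nonincreasing in $m$.

Just before step $i$ there are $F_i=m-i+1$ unused labels. Our bounds depend on
$$\sigma=\sum_{i=1}^n\frac1{F_i}\qquad\text{and}\qquad k=\ln\Big(2+\frac{\ln n}{\sigma}\Big).$$
Note that $n/m\le\sigma\le 1+\ln m$. Throughout, $n$ is larger than a suitable absolute constant.

### 2.2 The main theorems

The constants hidden in both theorems are absolute.

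**Theorem 1** *If $n\le m\le n^2$, then*
$$\psi(n,m)=\Theta\Big(\frac{\ln^3 n}{k^2}\Big).$$

For $m=n$ we have $\sigma=\Theta(\ln n)$ and $k=\Theta(1)$. For $m=Cn$ we have $\sigma=\Theta(1)$ and $k=\Theta(\ln\ln n)$. More generally, $k=\Theta(\ln(m/n)+\ln\ln n)$ whenever $m\ge 2n$.

**Theorem 2** *If $n^2\le m\le 2^n$, then*
$$\psi(n,m)=\Theta\Big(\frac{\ln n}{\ln\ln m-\ln\ln n}\Big).$$

### 2.3 The main lemmas

The theorems rest on one lower bound and two algorithms.

**Lemma 3** *If $n\le m\le n^2$, then $2\psi(n,m)+4\ln n\ \ge\ 10^{-7}(\ln n)^3/k^2$.*

**Lemma 4** *Let $m\ge n$, $H=\lceil\log_2 m\rceil$ and $0<\beta\le 1/4$. Then*
$$\psi(n,m)\le\frac{2\ln(2m)+45\,\sigma e^{6\beta H}}{\beta^2}.$$

**Lemma 5** *Let $q\ge2$ be an integer and $h=\lfloor\log_q n\rfloor+1$. If $\log_2m\ge 68q^3h$, then $\psi(n,m)\le 4h$.*

We also use one published result. Babka, Bulánek, Čunát, Koucký and Saks [BBC+19] proved that, for $n^2\le m\le 2^n$, every deterministic algorithm can be forced to make $\Omega(n\ln n/(\ln\ln m-\ln\ln n))$ labelings in total. Dividing by $n$ gives
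$$\psi(n,m)=\Omega\Big(\frac{\ln n}{\ln\ln m-\ln\ln n}\Big)\qquad(n^2\le m\le 2^n).\tag{1}$$

*Proof of Theorem 1.* By (1), $\psi(n,m)\ge\psi(n,n^2)=\Omega(\ln n)$. So the left side in Lemma 3 is $O(\psi(n,m))$, and the lower bound follows.

For the upper bound, apply Lemma 4 with $\beta=k/(6H)$. This is allowed, since $\sigma\ge n/m$ gives $k\le\ln(2+m)\le 3H/2$. We get $\sigma e^{6\beta H}=2\sigma+\ln n=O(\ln n)$, and $H=O(\ln n)$. Hence $\psi(n,m)=O(\ln^3n/k^2)$. $\square$

*Proof of Theorem 2.* The lower bound is (1). For the upper bound let $r=\ln m/\ln n$, so that $2\le r\le n$ and the claimed bound is $O(\ln n/\ln r)$.

If $r<1088$, use $\psi(n,m)\le\psi(n,n^2)=O(\ln n)$ from Theorem 1. Otherwise let $q=\lfloor(r/136)^{1/3}\rfloor\ge2$. Then $h\le2\log_2n$, so $68q^3h\le r\log_2n=\log_2m$. Lemma 5 gives $\psi(n,m)\le4h=O(\ln n/\ln r)$. $\square$

Lemma 3 is proved in Sections 3–5, Lemma 4 in Section 6, and Lemma 5 in Section 7.

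## 3 Preliminaries for the lower bound

### 3.1 Lazy algorithms

Call an algorithm *lazy* if the items labeled in any one step are consecutive in the list. The reduction to lazy algorithms in [BKS12] works item by item. We include a short proof.

**Proposition 6** *For every algorithm $A$ there is a lazy algorithm $A'$ that, on every input, labels each item at most as often as $A$ does.*

**Proof:** $A'$ keeps its own labeling $f$ and simulates the labeling $g$ of $A$. When $y$ arrives, it updates $g$ and sets $f(y)=g(y)$. It then scans leftward from $y$. As long as the current item $z$ has $f(z)$ at least as large as the new label of its successor, it sets $f(z)=g(z)$ and continues. It treats the right side symmetrically.

The result is increasing. An item $z$ reset on the left had $f(z)\ge g(z')>g(z)$, where $z'$ is its successor, so its label really changes. The same holds on the right, and so $A'$ is lazy.

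Each labeling of $z$ by $A'$ makes $f(z)=g(z)$, and each one after the first happens when $f(z)\ne g(z)$. Thus $A$ has relabeled $z$ since the previous one. $\square$

For the proof of Lemma 3, fix $n\le m\le n^2$ and a lazy algorithm that guarantees cost $\psi=\psi(n,m)$.

### 3.2 Posts, gaps and segments

Let $N=\lfloor\sqrt n\rfloor$. The adversary begins by inserting $N+1$ items, which we call *posts*. The $N$ intervals between consecutive posts are *gaps*. All later items are inserted into gaps, and the gaps are never subdivided. A *segment* is a nonempty set of consecutive gaps.

The *room* of a gap is $2(f+1)$, where $f$ is the number of unused labels between its two posts. The room $\ell(S)$ of a segment $S$ is the sum of the rooms of its gaps.

A step $i>N+1$ is a *checkpoint* if $i=n$ or $F_i+N$ is a power of two. A gap is *hit* in a step $i>N+1$ if one of its two posts is relabeled, or if the step is a checkpoint. Checkpoints are only an accounting device.

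We need four properties.

**(P1)** The gaps hit in a step form either the empty set or a segment containing the gap of the new item.

**(P2)** If a gap has room $\ell$ and the adversary keeps inserting into it, then it is hit within $\ell/2$ steps.

**(P3)** Suppose that an item is inserted into a segment $U$ that has a neighboring gap on each side, and neither neighbor is hit. Then $\ell(U)$ decreases by exactly $2$.

**(P4)** No gap is hit more than $Q=2\psi+4\ln n$ times.

Property (P1) follows from laziness. For (P2), the gap has only $\ell/2-1$ unused labels while its posts stay put. In (P3), the two posts bounding $U$ keep their labels, and one more label between them is used. For (P4), each post is relabeled fewer than $\psi$ times, and there are at most $2+\log_2(m+N)\le4\ln n$ checkpoints.

### 3.3 Weights and potential

Set
$$\eta=\frac{\ln n}{4Q},\qquad \kappa=\frac{\sqrt\eta}{250},\qquad B=24\,n^{1/4}.\tag{2}$$
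Then $\eta\le1/16$ and $\kappa\le1/1000$.

Every gap starts with *weight* $1$, and each hit multiplies its weight by $1+\eta$. By (P4), the weight of a gap never exceeds
$$e^{\eta Q}=n^{1/4}=B/24.\tag{3}$$
Let $w(S)$ be the total weight of a segment $S$. Define the *growth exponent* and the *potential* by
$$u(w)=\sinh^2\!\Big(\kappa\big(180+\max\{0,\ln(w/B)\}\big)\Big),\qquad \phi(S)=\frac{w(S)\,u(w(S))}{\ell(S)}.$$
The function $u$ is positive and nondecreasing, and it is constant for $w\le B$. Since $\sinh y\le1.2y$ on $[0,1]$,
$$u(w)\le(216\kappa)^2\le\eta\qquad\text{for }w\le B.\tag{4}$$

For positive $\phi,w,\ell$ and $0\le t<\ell$, define
$$E(\phi,w,\ell;t)=w\Big(\big(1-t/\ell\big)^{-\phi\ell/w}-1\Big)=\sum_{r\ge1}\frac{\phi\,t^r}{r!}\prod_{j=1}^{r-1}\Big(\frac{\phi}{w}+\frac j\ell\Big).\tag{5}$$
The second expression is the binomial series of the first. It makes the following fact immediate.

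**Proposition 7** *$E(\phi,w,\ell;t)$ is nondecreasing in $\phi$, and nonincreasing in $w$ and in $\ell$.*

## 4 Profitable attacks give the lower bound

An *attack* on a segment $T$ is a strategy of the adversary for a run of consecutive steps. Let $t$ be the number of steps it takes, and let $\phi(T),w(T),\ell(T)$ denote the values at its start. The attack is *profitable* if the following hold.

**(A1)** It inserts only into gaps of $T$, takes at least one step, and never continues past a checkpoint.

**(A2)** $t\le\ell(T)/2$.

**(A3)** The weight of $T$ increases by at least $E(\phi(T),w(T),\ell(T);t)$. Equivalently, it is multiplied by at least $(1-t/\ell(T))^{-u(w(T))}$.

**Lemma 8** *At any time after the posts are inserted and before the game ends, the adversary has a profitable attack on every segment.*

We construct the attacks in Section 5. First we show that they suffice.

*Proof of Lemma 3.* The adversary makes profitable attacks on the segment of all $N$ gaps until the game ends. Step $n$ is a checkpoint, so the last attack is completed too.

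Consider an attack that starts with step $i_0$ and takes $t$ steps. At its start the total weight is at least $N$ and the total room is at most $2(F_{i_0}+N)$. It does not continue past a checkpoint, so each of its steps $i$ has $F_i+N\ge(F_{i_0}+N)/2$. By (A3), the logarithm of the total weight increases by at least
$$\frac{u(N)\,t}{2(F_{i_0}+N)}\ \ge\ \frac{u(N)}4\sum_{i=i_0}^{i_0+t-1}\frac1{F_i+N}.$$
By (3), the total increase over the game is at most $\frac14\ln n$. Summing over the attacks gives
$$u(N)\,\sigma'\le\ln n,\qquad\text{where }\sigma'=\sum_{i=N+2}^n\frac1{F_i+N}.$$

We claim that $\sigma'\ge\sigma/3$. If $F_n\ge N$, each term of $\sigma'$ is at least half of the corresponding term of $\sigma$, and the $N+1$ omitted terms of $\sigma$ are its smallest. If $F_n<N$, then $m\le2n$, so $\sigma\le2+\ln n$, while $\sigma'\ge\ln(m/(2N))\ge\ln(\sqrt n/2)$. In both cases the claim holds for large $n$.

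Next, $N/B\ge n^{1/4}/48$, so $u(N)\ge\sinh^2(\kappa\ln n/4)$. Using $e^{2y}\le2+4\sinh^2y$ we obtain
$$e^{\kappa\ln n/2}\le2+\frac{12\ln n}\sigma\le\Big(2+\frac{\ln n}\sigma\Big)^3=e^{3k}.$$
Hence $\kappa\le6k/\ln n$. By (2),
$$2\psi+4\ln n=Q=\frac{\ln n}{4\,(250\kappa)^2}\ge\frac{\ln^3n}{9\cdot10^6\,k^2}.\qquad\square$$

## 5 Construction of a profitable attack

### 5.1 Segments of maximum potential

The next lemma is a weighted form of the balance property in [BKS12]. All quantities in it refer to one moment of the game.

**Lemma 9** *Let $D$ be a segment with weight $w>B$, room $\ell$ and potential $\phi$, and suppose that no subsegment of $D$ has larger potential. Put*
$$\alpha=2\kappa\coth\big(\kappa(180+\ln(w/B))\big).$$
*Then:*

1. *$\alpha\le1/50$ and $\alpha^2\,u(w)/(u(w)+1)=4\kappa^2$.*
2. *Every subsegment $U$ of $D$ with $w/8\le w(U)\le w/2$ has $\ell(U)\le3\ell/5$ and $\phi(U)\ge(1-9\alpha)\phi$.*

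**Proof:** From $\coth y\le1+1/y$ we get $\alpha\le2\kappa+1/90\le1/50$. The identity in part 1 holds because $\sinh^2y/(\sinh^2y+1)=\tanh^2y$.

The function $y\mapsto u(Be^y)$ is convex on the real line, and its derivative at $y=\ln(w/B)$ is $\alpha u(w)$. It lies above its tangent there, so
$$u(xw)\ge(1+\alpha\ln x)\,u(w)\qquad(0<x\le1).\tag{6}$$

Let $X$ be a subsegment of $D$ of weight $xw$. From $\phi(X)\le\phi$, inequality (6) and $x\ln x\ge-1/e$, we get
$$\ell(X)\ge\frac{x\,u(xw)}{u(w)}\,\ell\ge\Big(x-\frac\alpha e\Big)\ell.$$
Write $w(U)=\tau w$, and apply this to the at most two segments that make up $D\setminus U$. Since $1/8\le\tau\le1/2$,
$$\ell(U)\le\Big(\tau+\frac{2\alpha}e\Big)\ell\le(1+6\alpha)\tau\ell\le\frac{3\ell}5.$$
Using (6) again,
$$\phi(U)\ge\frac{1-\alpha\ln8}{1+6\alpha}\,\phi\ge(1-9\alpha)\phi.\qquad\square$$

### 5.2 The attack

**Attack**$(T)$

1. Among the subsegments of $T$ with maximum potential, let $D$ be one with the fewest gaps.
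2. If $D$ is a single gap, insert items into it until it is hit, and stop.
3. Otherwise choose three adjacent segments $L,C,R$ inside $D$, in this order, each with weight between $w(D)/8$ and $w(D)/6$. Let $S=L\cup C\cup R$ and $U=C$.
4. Run **Attack**$(U)$, and then add to $U$ all gaps hit during that call. Repeat this until $U$ contains the first or the last gap of $S$.

We call $L$ and $R$ the *buffers*.

To see that step 3 is possible, note first that $w(D)>B$ whenever $D$ has more than one gap. Otherwise $u$ takes the same value on $D$ and on each of its gaps. A gap with the largest ratio of weight to room would then have potential at least $\phi(D)$, contrary to the choice of $D$.

By (3), each gap therefore weighs less than $w(D)/24$. We obtain $L$, $C$ and $R$ by three times removing from $D$ the shortest prefix whose weight is at least one eighth of the original $w(D)$.

### 5.3 The attack is profitable

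*Proof of Lemma 8.* We show that **Attack**$(T)$ is profitable by induction on the number of gaps in $T$.

Let $w,\ell,\phi$ be the weight, room and potential of $D$ at the start, and let $u=u(w)$. We have $\phi\ge\phi(T)$, $w\le w(T)$ and $\ell\le\ell(T)$. By Proposition 7 it is enough to prove (A1), that $t\le\ell/2$, and that
$$\text{the weight of $D$ increases by at least }E(\phi,w,\ell;t).\tag{7}$$

Suppose first that $D$ is a single gap. Then (A1) is clear, and $t\le\ell/2$ by (P2). By (3) and (4), $u\le\eta$, so
$$E(\phi,w,\ell;t)\le w(2^\eta-1)\le\eta w.$$
The hit adds $\eta w$ to the weight, which proves (7).

Now suppose that $D$ has several gaps. By (P1), $U$ remains a segment containing $C$. Whenever a recursive call is made, $U$ contains neither end gap of $S$. It therefore lies strictly inside $S$, and the induction hypothesis applies to the call. A call that reaches a checkpoint ends there, after which $U$ contains every gap and the loop stops. This proves (A1).

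Take $\alpha$ from Lemma 9, and put
$$w^*=\frac w2,\qquad\ell^*=\frac{3\ell}5,\qquad\phi^*=(1-9\alpha)\phi,\qquad u^*=\frac{\phi^*\ell^*}{w^*}.$$
Let the recursive calls be made on $U_1\subseteq\dots\subseteq U_p$. Let $t_j$ be the duration of call $j$, and let $\Delta_j$ be the increase in the weight of $U_j$ during that call. The following three claims give $t\le\ell/2$ and (7).

1. $t\le\ell^*/2$ and $\Delta_1+\dots+\Delta_p\ge E(\phi^*,w^*,\ell^*;t)$.
2. The weight of $D$ increases by at least $\Delta_1+\dots+\Delta_p+\eta w/8$.
3. $E(\phi,w,\ell;t)-E(\phi^*,w^*,\ell^*;t)\le\eta w/8$.

*Proof of the first claim.* Let $s_j=t_1+\dots+t_j$ and $z_j=w^*+\Delta_1+\dots+\Delta_j$, with $s_0=0$ and $z_0=w^*$. Fix $j$ and write $s=s_{j-1}$ and $z=z_{j-1}$.

Let $v$ and $\lambda$ be the weight and room that $U_j$ had *at the start of* **Attack**$(T)$. Since $C\subseteq U_j\subseteq S$, we have $w/8\le v\le w^*$. Lemma 9 gives
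$$\lambda\le\ell^*\qquad\text{and}\qquad v\,u(v)\ge\phi^*\lambda.\tag{8}$$

Now consider $U_j$ at the start of call $j$. All $s$ insertions so far went into $U_j$. Its two neighboring gaps have not been hit, since otherwise they would belong to it. By (P3) its room is $\lambda-2s$. Property (A2) for call $j$ gives $t_j\le\lambda/2-s$, so $s_j\le\lambda/2\le\ell^*/2$. For $j=p$ this is the bound on $t$.

The increases $\Delta_1,\dots,\Delta_{j-1}$ all took place inside $U_j$. As $v\le w^*$, the weight of $U_j$ at the start of call $j$ is at least
$$v+(z-w^*)\ \ge\ \frac z{w^*}\,v\ \ge\ v.$$
Its growth exponent is thus at least $u(v)$, and its room is at most $\lambda-s$. Property (A3) for call $j$ gives
$$\Delta_j\ \ge\ \frac z{w^*}\,v\Big(\Big(1-\frac{t_j}{\lambda-s}\Big)^{-u(v)}-1\Big)=\frac z{w^*}\,E\Big(\frac{v\,u(v)}{\lambda-s},\,v,\,\lambda-s;\,t_j\Big).$$
By (8),
$$\frac{v\,u(v)}{\lambda-s}\ge\frac{\phi^*\lambda}{\lambda-s}\ge\frac{\phi^*\ell^*}{\ell^*-s}.$$
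So Proposition 7 yields
$$\Delta_j\ \ge\ \frac z{w^*}\,E\Big(\frac{\phi^*\ell^*}{\ell^*-s},\,w^*,\,\ell^*-s;\,t_j\Big)=z\Big(\Big(1-\frac{t_j}{\ell^*-s}\Big)^{-u^*}-1\Big).$$
In other words,
$$\frac{z_j}{z_{j-1}}\ge\Big(\frac{\ell^*-s_{j-1}}{\ell^*-s_j}\Big)^{u^*}.$$
The product over $j$ telescopes to $z_p\ge w^*(1-t/\ell^*)^{-u^*}$, as claimed.

*Proof of the second claim.* When the loop stops, $U$ is a segment containing $C$ and an end gap of $S$. So it contains a whole buffer, say $L$. Each gap of $L$ entered $U$ by being hit during some call $j$ while it was outside $U_j$. That hit is counted in none of $\Delta_1,\dots,\Delta_p$. It added at least $\eta$ times the weight that the gap had at the start of the attack. These weights sum to at least $w/8$.

*Proof of the third claim.* Let $e_r$ and $e_r^*$ be the $r$-th terms of the series (5) for $E(\phi,w,\ell;t)$ and $E(\phi^*,w^*,\ell^*;t)$. Then $e_1^*=(1-9\alpha)e_1$. Since $1-9\alpha\ge4/5$,
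$$\frac{\phi^*}{w^*}\ge\frac85\cdot\frac\phi w\qquad\text{and}\qquad\frac1{\ell^*}\ge\frac85\cdot\frac1\ell.$$
Hence $e_r^*\ge\frac45(\frac85)^{r-1}e_r\ge\frac54e_r$ for all $r\ge2$.

With $x=t/\ell$ we have $e_1=wux$ and $e_2=wu(u+1)x^2/2$. The difference in the claim is therefore at most
$$9\alpha e_1-\frac{e_2}4=w\Big(9\alpha ux-\frac{u(u+1)}8x^2\Big)\le162\,\frac{\alpha^2u}{u+1}\,w=648\,\kappa^2w\le\frac{\eta w}8.$$
Here we maximized the quadratic over $x$, and then used Lemma 9 and (2).

This completes the proof of Lemma 8, and with it the proof of Lemma 3. $\square$

## 6 An upper bound for small label sets

In this section we prove Lemma 4. Fix $\beta\le1/4$ and $H=\lceil\log_2m\rceil$.

### 6.1 The algorithm

Items get real *positions* between two sentinels at $0$ and $m+1$. Consecutive positions, including those of the sentinels, differ by at least $1$. The label of an item is its position rounded down, so the labels form a valid labeling.

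Weights now belong to items. A new item has weight $1$. Whenever an item is placed, including the first time, its weight is multiplied by $1+\beta^2$.

The algorithm keeps a binary tree of depth at most $H$. A *node* $v$ is the open interval between two boundary items or sentinels, and the root lies between the sentinels. The weight $w(v)$ is the total weight of the items inside $v$. Its *slack* is
$$F(v)=(\text{distance between its boundaries})-(\text{number of items inside})-1.$$
The slack of the root is the number of unused labels. An internal node is divided into two children by one of its items, the *pivot*. Its slack is the sum of the slacks of its children.

A node $v$ with $F(v)\ge0$ is *rebuilt* as follows. Its old proper descendants are discarded.

- If $v$ has no items or has depth $H$, it becomes a leaf. Its items are placed at unit distances, starting from its left boundary.
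- Otherwise, choose a pivot with at most $w(v)/2$ of the weight strictly on each side. Place it so that both children have slack $F(v)/2$, and rebuild the children.

Only items inside $v$ move.

The algorithm runs in *phases* $j=0,1,\dots$. In phase $j$ let $W=4^jm$, and let $F$ be the number of unused labels at the start of the phase. Each phase starts with a freshly rebuilt root of weight at most $W$. Define
$$a_d=\frac F2\cdot2^{-d}(1+\beta)^{-d},\qquad b_d=2W\cdot2^{-d}(1+\beta)^d.$$
A node $v$ of depth $d$ is *legal* if $F(v)\ge a_d$ and $w(v)\le b_d$.

To insert an item, add it with weight $1$ to all nodes on its root-to-leaf path. This lowers their slacks by $1$. Call a node $v$ on this path *safe* if $v$ and all its ancestors would be legal after multiplying the weights of the items inside $v$ by $1+\beta^2$.

- *Ordinary step.* If there is a safe node, choose the deepest one. Multiply the weights of its items by $1+\beta^2$ and rebuild it.
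- *Closing step.* Otherwise multiply all weights by $1+\beta^2$, rebuild the root, and end the phase.

After a legal node is rebuilt, each proper descendant $v'$, of depth $d$ say, satisfies
$$F(v')\ge(1+\beta)a_d\qquad\text{and}\qquad w(v')\le\frac{b_d}{1+\beta}.\tag{9}$$
This is because slack halves and weight at least halves from one depth to the next. It follows that all nodes are legal between steps.

In a closing step the root has nonnegative slack, since $n\le m$. Its weight becomes at most $(1+\beta^2)(2W+1)\le4W$, as the next phase requires. So the algorithm is well defined.

### 6.2 Phases are long

**Lemma 10** *A phase that ends with a closing step has at least $Fe^{-6\beta H}/16$ steps.*

**Proof:** Suppose the phase has $t$ ordinary steps, and put $\rho=4(W/F)e^{2\beta H}$. Since $W\ge m\ge F$ and $2^H\ge m$,
$$\rho\ge4,\qquad b_H\le\rho/2,\qquad b_d/a_d\le\rho\quad(0\le d\le H).$$

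Let $Y_d$ be the total weight added during the ordinary steps by

- new items,
- multiplications at chosen nodes that were leaves, and
- multiplications at chosen internal nodes of depth at least $d$.

A chosen leaf either has depth $H$ or contains only the new item. Hence $Y_H\le t(1+\beta^2\rho/2)\le t\rho$.

Suppose that an internal node $v$ of depth $d$ is chosen, and let $v'$ be its child on the insertion path. Then $v'$ is not safe. As $v$ is safe, the proper ancestors of $v'$ would be legal if only the weights inside $v'$ were multiplied. So the failure is at $v'$ itself:
$$F(v')<a_{d+1}\qquad\text{or}\qquad w(v')>\frac{b_{d+1}}{1+\beta^2}.$$
Compare this with (9), which held when $v'$ was created. Since then, either more than $\beta a_{d+1}$ items have been inserted into $v'$, or its weight has grown by more than
$$b_{d+1}\Big(\frac1{1+\beta^2}-\frac1{1+\beta}\Big)\ge\frac{\beta\,b_{d+1}}2.$$
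All of this growth is counted in $Y_{d+1}$. The node $v'$ is now discarded, so no insertion and no growth is used twice at depth $d+1$.

Internal nodes of depth $d$ are therefore chosen at most
$$\frac t{\beta a_{d+1}}+\frac{2Y_{d+1}}{\beta b_{d+1}}$$
times. Each choice adds weight at most $\beta^2b_d\le2\beta^2b_{d+1}$. Thus $Y_d-Y_{d+1}\le2\beta t\rho+4\beta Y_{d+1}$, which implies
$$t\rho+Y_d\le(1+4\beta)(t\rho+Y_{d+1}).$$
Iterating from $d=H-1$ down to $0$ gives
$$Y_0\le2t\rho\,e^{4\beta H}=8t\,(W/F)\,e^{6\beta H}.\tag{10}$$

In the closing step the root is not safe. If its slack is too small, then $t+1>F/2$ and we are done. Otherwise $(1+\beta^2)(W+Y_0+1)>2W$, so $Y_0+1>W/2$. Since $1\le W/F$, inequality (10) gives $8(t+1)(W/F)e^{6\beta H}>W/2$, as required. $\square$

*Proof of Lemma 4.* Every step $i$ of a phase has $F_i\le F$. By Lemma 10, each completed phase contributes at least $e^{-6\beta H}/16$ to $\sigma$. So the number $P$ of completed phases is at most $16\sigma e^{6\beta H}$.

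The final total weight is at most $2\cdot4^Pm$. An item labeled $r$ times has weight at least $(1+\beta^2)^r\ge e^{r\beta^2/2}$. Therefore
$$r\le\frac{2\ln(2m)+2P\ln4}{\beta^2}\le\frac{2\ln(2m)+45\,\sigma e^{6\beta H}}{\beta^2}.\qquad\square$$

## 7 An upper bound for large label sets

With many labels available, we can use a tree of large degree and multiply weights by a large factor.

*Proof of Lemma 5.* Let $\Lambda=4q^2$ and $c_j=\Lambda^j$. Items again start with weight $1$, and nodes are again open intervals. The root has height $h$. A node of height $j\ge1$ is divided by zero or more pivots into children of height $j-1$.

Between steps, every node of height $j$ will have weight less than $c_j$. In particular the nodes of height $0$ are empty, and each item is a pivot of exactly one node. Initially the tree is a path of empty nodes.

*The tree.* To *cut* an interval at height $j$, scan its items from left to right. Add them to the current piece as long as its weight stays at most $c_j/2$. An item that does not fit becomes a pivot, and a new piece starts after it. The pieces become new nodes of height $j$. If $j\ge1$, each of them is in turn cut at height $j-1$. A piece and the pivot after it together weigh more than $c_j/2$, so an interval of weight $x$ yields at most $2x/c_j$ pivots between its pieces.

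To insert an item, add it to the nodes on its path, and examine these nodes at heights $j=0,\dots,h-1$ in turn. If the node of height $j$ has weight at least $c_j$, *split* it. This means multiplying the weights of its items by $q$ and cutting it at height $j$. The pieces replace the node, and the items separating them become pivots of its parent.

Let $A_j$ be the weight added in the current step before height $j$ is examined. Then $A_0=1$ and $A_{j+1}\le A_j+(q-1)(c_j+A_j)$, so $A_j\le c_j$ by induction. Hence a node of height $j<h$ weighs at most $2c_j$ up to the moment it is split. A node that is split has also gained at least $c_j/2$ since it was created.

*The total weight.* Let $G_j$ be the total weight added during the game by insertions and by splits at heights below $j$. All weight gained by a node of height $j$ during its lifetime is counted in $G_j$. So there are at most $2G_j/c_j$ splits at height $j$, and each adds at most $2(q-1)c_j$. This gives $G_0=n$ and $G_{j+1}\le4qG_j$. Since $q^h>n$, the total weight is at most
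$$G_h\le n(4q)^h<c_h\le q^{4h}.$$
Thus the root also obeys its weight bound, and no item has its weight multiplied more than $4h$ times.

*The labels.* A node of height $j\ge1$ is created with at most $\Lambda$ pivots. It gains at most $2c_j$ in weight during its lifetime, so at most $2c_j/(c_{j-1}/2)=4\Lambda$ of its children are split. Each such split gives it at most $4q$ new pivots. It therefore receives at most
$$\Lambda+16q\Lambda\le68q^3=:p$$
pivots in all.

Give the sentinels the labels $0$ and $2^{ph}\le m$. Add pivots to a node one at a time. Each receives the midpoint of the labels of its two neighbors among the boundaries and current pivots of that node. By induction from the root, the boundary labels of a node of height $j$ differ by a power of two that is at least $2^{pj}$. So all labels are distinct integers in $\{1,\dots,m\}$, in the correct order.

An item receives a label only when a node containing it is split, and then its weight is multiplied by $q$. Hence each item is labeled at most $4h$ times. $\square$

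## References

[AAF+97] James Aspnes, Yossi Azar, Amos Fiat, Serge Plotkin, and Orli Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. *J. ACM*, 44(3), 1997.

[AV03] Lars Arge and Jeffrey Scott Vitter. Optimal external memory interval management. *SIAM J. Comput.*, 32(6), 2003.

[BBC+19] Martin Babka, Jan Bulánek, Vladimír Čunát, Michal Koucký, and Michael Saks. On online labeling with large label set. *SIAM J. Discrete Math.*, 33(3), 2019.

[BCF+22] Michael A. Bender, Alex Conway, Martín Farach-Colton, Hanna Komlós, William Kuszmaul, and Nicole Wein. Online list labeling: Breaking the $\log^2n$ barrier. In *FOCS*, 2022.

[BCF+24] Michael A. Bender, Alex Conway, Martín Farach-Colton, Hanna Komlós, Michal Koucký, William Kuszmaul, and Michael Saks. Nearly optimal list labeling. In *FOCS*, 2024.

[BKS12] Jan Bulánek, Michal Koucký, and Michael Saks. Tight lower bounds for the online labeling problem. In *STOC*, 2012. Journal version in *SIAM J. Comput.*, 44(6), 2015.

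[BKS13] Jan Bulánek, Michal Koucký, and Michael Saks. On randomized online labeling with polynomially many labels. In *ICALP*, 2013.

[BS07] Richard S. Bird and Stefan Sadnicki. Minimal on-line labelling. *Inf. Process. Lett.*, 101:41–45, 2007.

[DFGK17] William E. Devanny, Jeremy T. Fineman, Michael T. Goodrich, and Tsvi Kopelowitz. The online house numbering problem: Min-max online list labeling. In *ESA*, 2017.

[DSZ05] Paul F. Dietz, Joel I. Seiferas, and Ju Zhang. A tight lower bound for online monotonic list labeling. *SIAM J. Discrete Math.*, 18:626–637, 2005.

[IKR81] Alon Itai, Alan G. Konheim, and Michael Rodeh. A sparse table implementation of priority queues. In *ICALP*, pages 417–431, 1981.

[Kop12] Tsvi Kopelowitz. On-line indexing for general alphabets via predecessor queries on subsets of an ordered list. In *FOCS*, 2012.

[Zha93] Ju Zhang. *Density Control and On-Line Labeling Problems*. PhD thesis, University of Rochester, 1993.
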